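\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Catp}{\mathbf{Cat}^{\mathrm{perf}}}
\newcommand{\Mot}{\mathbf{Mot}}
\newcommand{\MotA}{\mathbf{Mot}_k^{\mathbb A^1}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Pos}{\mathbf{Pos}}
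\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Braided monoidal categories with prescribed $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over a regular noetherian ring $k$, every $\E_2$-algebra over $K(k)$ is the algebraic $K$-theory of a $k$-linear braided monoidal stable $\infty$-category. This follows from a statement valid over any base: $\E_2$-algebras in $\mathbb A^1$-invariant localizing motives form a Dwyer--Kan localization of braided monoidal stable $\infty$-categories. We use the monoidal Grothendieck construction to build braided homotopy colimits, and the Farrell--Jones conjecture for braid groups to compute their motives. Examples show that $\E_2$ cannot be replaced by $\E_3$, and that neither regularity nor $\mathbb A^1$-invariance can be dropped.
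\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\subsection*{Overview}

This paper determines which ring spectra occur as the algebraic $K$-theory of braided monoidal categories over a regular base.

Fix a commutative ring spectrum $k$, and let $\Cat_k$ be the $\infty$-category of small idempotent complete $k$-linear stable $\infty$-categories. A \emph{braided $k$-linear category} is an $\E_2$-algebra in $\Cat_k$. Its nonconnective $K$-theory is an $\E_2$-algebra over $K(k)$, and one can ask whether every such algebra arises in this way. Realization problems of this kind go back to Khovanov \cite{Kho}, who posed them for Grothendieck rings. Without multiplication, the answer is due to Ramzi, Sosnilo and Winges: every spectrum is a $K$-theory spectrum \cite{RSW1}, and the universal finitary localizing invariant of stable $\infty$-categories is a Dwyer--Kan localization \cite{RSW2}.

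Write $U:\Cat_k\to\Mot_k$ for the universal finitary localizing invariant over $k$. A motive $M$ is \emph{$\mathbb A^1$-invariant} if $M\to M\otimes U(k[t])$ is an equivalence. These motives form a symmetric monoidal localization $\MotA$ of $\Mot_k$, and we let $L:\Cat_k\to\MotA$ be the induced functor.

We argue in two steps. We first show that $L$ commutes with homotopy orbits for braid groups. We then construct a homotopy colimit for diagrams of braided categories, out of such orbits and of pushouts along fully faithful functors. This leads to our main result.

\begin{thmx}\label{thmA}
For every commutative ring spectrum $k$, the functor
$$L:\Alg_{\E_2}(\Cat_k)\to\Alg_{\E_2}(\MotA)$$
is the Dwyer--Kan localization at the morphisms which it inverts.
\end{thmx}

The $\mathbb A^1$-localization can itself be carried out on braided categories. Hence the realization can be made to take place in $\Mot_k$.

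\begin{thmx}\label{thmB}
Every $\E_2$-algebra in $\Mot_k$ whose underlying motive is $\mathbb A^1$-invariant is equivalent to $U(C)$ for a braided $k$-linear category $C$. Every morphism between two such algebras is equivalent to the image of a braided $k$-linear functor.
\end{thmx}

Passing to $K$-theory, and writing $KH$ for homotopy $K$-theory, we obtain:

\begin{corx}\label{corC}
Let $k$ be an ordinary commutative ring. Every $\E_2$-algebra over $KH(k)$ is equivalent, as an $\E_2$-algebra over $K(k)$, to $K(C)$ for a braided $k$-linear category $C$. In particular, if $k$ is regular noetherian, then every $\E_2$-algebra over $K(k)$ is of this form.
\end{corx}

For example, if $k$ is any field, the truncation $K(k)\to\Z$ shows that every $\E_2$-algebra over $\Z$ is realized $k$-linearly. The map $K(\mathbb C)\to ku$ gives braided $\mathbb C$-linear categories with $K$-theory $ku$ and $KU$.

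Each hypothesis above is needed.

\begin{thmx}\label{thmD}
\begin{enumerate}
\item Suppose that $2$ is invertible in $k$. If $C$ is an $\E_3$-algebra in $\Cat_k$ and $2=0$ in $K_0(C)$, then $K_0(C)=0$. Thus Corollary~\ref{corC} fails for $\E_3$, already for $k=\mathbb Q$ and the algebra $\F_2$.
\item For $k=\Z[\varepsilon]/\varepsilon^3$, the commutative $K(k)$-algebra $K(k)\otimes\F_2$ is not the $K$-theory of a braided $k$-linear category.
\item For $k=\Sph$ or $k=\Z$, the commutative algebra $\one\otimes\F_2$ in $\Mot_k$ is not the motive of a braided $k$-linear category.
\end{enumerate}
\end{thmx}

\subsection*{Relation to other work}

The closest earlier results are the following.
\begin{itemize}
\item The papers \cite{RSW1,RSW2} treat spectra and motives with no product, and \cite{RSW1} records the categorification of rings as an open problem. Theorem~\ref{thmA} is a braided counterpart of the main theorem of \cite{RSW2}, which we use.
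\item After the categorification of $\Z[1/2]$ by Khovanov and Tian \cite{KT}, Levy \cite{Levy} realized every reduced commutative ring as $K_0$ of a rigid braided dg category.
\item Ramzi \cite{Noshift} realizes every commutative ring $R$ as $K_0$ of a rigid symmetric monoidal $R$-linear category. He also constructs rigid symmetric monoidal categories whose $K$-theory spectrum has the special form $\End(\one)^{BS^1}$.
\end{itemize}
We prescribe an arbitrary $\E_2$-algebra over $K(k)$, together with the regular base $k$. On the other hand, we do not claim that our categories are rigid. We also do not decide which $\E_2$-rings without a $K(\Z)$-algebra structure come from braided stable $\infty$-categories.

Our proof takes its main idea from Ramzi's monoidal Grothendieck construction \cite{Ram}, which builds on \cite{MV}. Its deep inputs are \cite{RSW2}, Efimov's rigidity theorem \cite{Efi}, and the Farrell--Jones conjecture for mapping class groups, proved by Bartels and Bestvina \cite{BB} and extended to coefficients in $\infty$-categories by Bunke, Kasprowski and Winges \cite{BKW}.

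Several other ideas are borrowed. The passage from the Farrell--Jones conjecture to homotopy $K$-theory follows Bartels and L\"uck \cite{BL}. Lemma~\ref{lm:Z} is a form of the twisted Bass--Heller--Swan theorem (compare \cite{Tab,KK}), and its proof uses the grading trick of \cite{Wei}. Computing colimits of algebras by an envelope goes back to Thomason \cite{Tho}; see also \cite{FSV}. Braided injections appear in \cite{SS}, and our cofinality argument is the interval argument from Grothendieck's theory of test categories \cite{Mal}.

\subsection*{Philosophy}

Colimits of stable categories are easy to make multiplicative, but $K$-theory rarely preserves them. Mapping cylinders repair this at the cost of choices, and it would be hard to make those choices compatible with a braiding by hand.

The lesson of \cite{Ram} is to treat all categories at once. The total category of the resulting fibration over $\Cat$ is cartesian monoidal, so multiplicativity becomes the property of preserving products. We apply this to the category of cubes in a category and to its last vertex functor. The only choices left are one cylinder and one disc, and the only automorphisms that appear come from braid groups.

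\subsection*{Outline}

Section~\ref{sec:braid} shows that $L$ preserves colimits over braid groups. Section~\ref{sec:cubes} constructs the braided category of cubes, and Section~\ref{sec:hocolim} uses it to build homotopy colimits. In Section~\ref{sec:real} we prove Theorems~\ref{thmA} and~\ref{thmB} and Corollary~\ref{corC}. Section~\ref{sec:obs} contains the proof of Theorem~\ref{thmD}. Appendix~\ref{sec:app} proves two facts about $\Cat_k$ which do not involve braidings.

\subsection*{Conventions}

From now on, ``category'' means $\infty$-category, as in \cite{HTT,HA}, and ``anima'' means $\infty$-groupoid. A category is \emph{ordinary} if its mapping anima are discrete. We write $\Cat$ for small categories, $K^\simeq$ for the core of $K$, and $\Catp=\Cat_{\Sph}$. Localizations of large categories are formed in a larger universe.

We abbreviate $\Alg_{\E_2}$ to $\Alg$, and ``$\E_2$-monoidal'' to ``braided''. Braided functors are strong unless we say otherwise. Units are denoted by $\one$. We identify a $k$-algebra with its category of perfect modules, and $k[t]$ means $k\otimes\Sigma^\infty_+\mathbb N$. Colimits in $\Cat_k$ are computed in $\Catp$. A \emph{Karoubi sequence} is a cofiber sequence whose first functor is fully faithful, and a \emph{motivic equivalence} is a functor inverted by $U$.

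\section{Colimits over braid groups}\label{sec:braid}

\begin{defn}
An anima $X$ is \emph{tame} if $L:\Cat_k\to\MotA$ preserves $X$-indexed colimits.
\pend\end{defn}

The result of this section is:

\begin{prop}\label{prop:tame}
The classifying anima $BB_n$ of the braid groups are tame. Disjoint unions of tame anima are tame, and the source of a map with tame target and tame fibers is tame.
\end{prop}

In particular sets, finite products of tame anima, and coverings of tame anima are tame. Before the proof we list the results that we quote.

\begin{recoll}\label{rec:mot}
\begin{enumerate}
\item The category $\Mot_k$ is stable and presentably symmetric monoidal, and $U$ is symmetric monoidal. It is the initial functor to a presentable stable category which preserves filtered colimits and sends Karoubi sequences to cofiber sequences. The unit is compact, and $\map(\one,U(-))\simeq K$, which defines the multiplicative structure on $K$ \cite{BGT,HSS}.
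\item The category $\Mot_k$ is rigid \cite[Theorem 1.3]{Efi}. In particular $M\mapsto\map(\one,M\otimes-)$ is conservative, so $M=0$ as soon as $\map(\one,M\otimes U(B))=0$ for all $B\in\Cat_k$.
\item The $\mathbb A^1$-invariant motives are the modules over an idempotent commutative algebra $\I\in\Mot_k$ \cite{Efi}, and $L=\I\otimes U$. If $k$ is an ordinary ring, then $\I=|U(k[\Delta^\bullet])|$, so that $\map(\one,\I)=KH(k)$.
\item For $k=\Sph$, the functor $U$ is a Dwyer--Kan localization \cite[Theorem 1.5]{RSW2}.
\item Fully faithful functors are stable under cobase change, and every $A\to B$ factors as a fully faithful functor followed by a motivic equivalence \cite[Proposition 2.8]{RSW2}. The middle term is the lax pullback of $B\to\Ind(B)^{\aleph_1}\leftarrow\Ind(A)^{\aleph_1}$, so the factorization is also available in $\Cat_k$.
\item Let $G$ be a subgroup of the mapping class group of a closed oriented surface with finitely many punctures, and let $A\in\Fun(BG,\Catp)$. Then
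$$\colim_{G/H}K(A_{hH})\to K(A_{hG})$$
is an equivalence, where the colimit runs over the category of $G$-orbits with virtually cyclic stabilizers \cite{BB,BKW}.\pend
\end{enumerate}
\end{recoll}

\begin{lm}\label{lm:Z}
The anima $B\Z$ is tame.
\end{lm}
\begin{proof}
We use three ordinary categories enriched in pointed sets. Let $\mathfrak f$ be the poset $\Z$ with zero morphisms adjoined, and $\mathfrak g\subset\mathfrak f$ the subcategory of identities and zero morphisms. Let $\mathfrak t$ have one object, with endomorphisms $\{0,1,t,t^2,\dots\}$. The group $\Z$ acts on $\mathfrak f$ and $\mathfrak g$ by translation. There is an equivariant retraction $\mathfrak f\to\mathfrak g$ killing all non-identity morphisms, and an equivariant functor
$$h:\mathfrak f\to\mathfrak f\wedge\mathfrak t,\qquad (i\le j)\mapsto(i\le j)\wedge t^{j-i}.$$
At $t=1$ it is the identity, and at $t=0$ it is the composite $\mathfrak f\to\mathfrak g\to\mathfrak f$.

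Let $\mathsf F=\Fun(\Z_{\le},\Sp)^\omega$ be the category of compact filtered spectra, $\mathsf T\subset\mathsf F$ the subcategory of those which vanish in almost all degrees, and $\mathsf G=\bigoplus_\Z\Sp^\omega$. Taking the colimit of a filtration gives an equivariant Karoubi sequence
$$\mathsf T\to\mathsf F\to\Sp^\omega,$$
with trivial action on the last term.

Left Kan extension along the functors above exhibits $\mathsf G$ as an equivariant retract of $\mathsf F$. It also gives an equivariant functor $\mathsf F\to\mathsf F\otimes\Sph[t]$ which is the identity at $t=1$ and is $\mathsf F\to\mathsf G\to\mathsf F$ at $t=0$. Next, $\mathsf T\otimes R$ is the category of finitely supported pointed functors $\mathfrak f\to\Perf(R)$. So restriction along the same functors gives the same data for $\mathsf T$; the homotopy sends $X$ to the restriction of $X\otimes\Sph[t]$ along $h$.

Now fix $A\in\Fun(B\Z,\Cat_k)$. For $B\in\Fun(B\Z,\Catp)$ consider the comparison map
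$$L(A\otimes B)_{h\Z}\to L\big((A\otimes B)_{h\Z}\big).$$
Both sides send Karoubi sequences in $B$ to cofiber sequences, by Lemma~\ref{lm:ff}. Both invert $B\to B\otimes\Sph[t]$, so they identify evaluation at $0$ with evaluation at $1$. Hence both invert $\mathsf G\to\mathsf F$ and $\mathsf G\to\mathsf T$. The comparison map is an equivalence for $B=\mathsf G$, because $A\otimes\mathsf G$ is induced from the trivial group and $L$ preserves direct sums. It is therefore an equivalence for $\mathsf F$, for $\mathsf T$, and finally for $\Sp^\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
The closure properties hold because $L$ preserves direct sums, and because a colimit over the source of a map of anima can be computed first along the fibers.

Let $G=B_n$ and $A\in\Fun(BG,\Cat_k)$. Gluing a twice punctured disc to the boundary of an $n$-punctured disc embeds $G$ in the mapping class group of a punctured sphere \cite[Theorem 3.18]{FM}. Let $M$ be the cofiber of
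$$\colim_{G/H}U(A_{hH})\to U(A_{hG}),$$
with $H$ virtually cyclic. For $B\in\Cat_k$, the spectrum $\map(\one,M\otimes U(B))$ is the cofiber of the map in Recollection~\ref{rec:mot}(6) for the coefficients $A\otimes_kB$. So it vanishes, and $M=0$ by Recollection~\ref{rec:mot}(2). Tensoring with $\I$, we see that the bottom map in the following square is an equivalence:
\[\begin{tikzcd}
\colim_{G/H}L(A)_{hH}\ar[r]\ar[d]&L(A)_{hG}\ar[d]\\
\colim_{G/H}L(A_{hH})\ar[r]&L(A_{hG}).
\end{tikzcd}\]
The top map is an equivalence because the classifying space of the family of virtually cyclic subgroups is nonequivariantly contractible. Since $G$ is torsion free, each $H$ is trivial or infinite cyclic, so the left map is an equivalence by Lemma~\ref{lm:Z}. Thus the right map is one too.
\end{proof}

\section{The cubical Grothendieck construction}\label{sec:cubes}

In this section we replace a braided category, up to cofinality, by one over which colimits can be built cell by cell.

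\begin{defn}
A \emph{cell category} is a small category $E$ with a function $\deg:\pi_0E^\simeq\to\mathbb N$ such that:
\begin{enumerate}
\item non-invertible morphisms strictly raise the degree;
\item every slice $E_{/e}$ is equivalent to a finite ordinary category without nontrivial automorphisms;
\item the core $E^\simeq$ is tame.\pend
\end{enumerate}
\end{defn}

Let $\A$ be the ordinary category
$$a_0\rightrightarrows a_1\to a_2$$
in which $a_2$ is terminal. We think of its objects as a point, an interval, and a disc bounding the interval with its ends identified. Let $\D$ be the free braided category on the pointed category $(\A,a_0)$. Thus braided functors out of $\D$ are functors out of $\A$ which send $a_0$ to the unit.

\begin{prop}\label{prop:cubes}
There is a functor $E:\Alg(\Cat)\to\Alg(\Cat)$ with natural braided functors
$$b:E(K)\to\D,\qquad a:E(K)\op\to K,$$
such that $b$ is a right fibration and $a$ is cofinal. If $K$ is an ordinary category with tame core, then $E(K)$ is a cell category.
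\end{prop}

Informally, an object of $\D$ is a configuration of points in the plane labelled by $a_1$ or $a_2$. An object of $E(K)$ is such a configuration together with a cube in $K$, having one direction for each label $a_1$. We begin by making the first description precise. We also need it for the pointed category $[1]=(a_0\to a_1)$.

\begin{lm}\label{lm:D}
Let $\A'$ be $\A$ or $[1]$, and let $\D'$ be the free braided category on $(\A',a_0)$. Then $\D'$ is a weakly contractible cell category. Every object $w$ is a tensor product of a finite family $(x_s)_{s\in S}$ of objects of $\A'$ different from $a_0$, and the tensor product functor induces an equivalence
$$\prod_{s\in S}\A'_{/x_s}\simeq\D'_{/w}.$$
\end{lm}
\begin{proof}
Let $\mathfrak B$ be the right fibration over the category of finite sets and injections whose fiber over $S$ is $\E_2(S)$. The formula for the free algebra along $\E_0\to\E_2$ \cite[Corollary 3.1.3.5]{HA} gives
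$$\D'\simeq\colim_{(S,c)\in\mathfrak B}(\A')^S,$$
where injections act by inserting $a_0$. This colimit is obtained from the Grothendieck construction, with objects $(S,c,x)$, by inverting the coCartesian edges.

Call $(S,c,x)$ \emph{reduced} if no $x_s$ equals $a_0$. The only morphism with target $a_0$ is the identity. Hence deleting the points labelled $a_0$ is right adjoint to the inclusion of the reduced objects. This right adjoint inverts all coCartesian edges, and its counits are coCartesian. So $\D'$ is the full subcategory of reduced objects.

A reduced object over $(S,c,x)$ is the same as a family of morphisms $y_s\to x_s$ in $\A'$: its underlying set consists of the $s$ with $y_s\ne a_0$, and its configuration is determined by $c$. This identifies the slices. Give $a_i$ degree $i$ and add up the degrees of the labels; then conditions (1) and (2) hold. The core is a covering of $\coprod_n\E_2(n)_{h\Sigma_n}=\coprod_nBB_n$, so it is tame.

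Finally, geometric realization preserves colimits and finite products. So $|\D'|$ is the free $\E_2$-algebra on the pointed anima $|\A'|$. As $\A'$ has a terminal object, both are contractible.
\end{proof}

We use the monoidal Grothendieck construction in the following form \cite[Theorem 2.1]{Ram}. Consider a symmetric monoidal functor which is a coCartesian fibration, and whose coCartesian edges are closed under tensor products. Its straightening is lax symmetric monoidal. Symmetric monoidal functors over the base which preserve coCartesian edges straighten to symmetric monoidal transformations.

Let $\Pos\subset\Cat$ be the full subcategory of finite posets $P$ with a greatest element $\top$, with its cartesian monoidal structure.

\begin{lm}\label{lm:last}
The functor $K\mapsto\Pos_{/K}$ has a lax symmetric monoidal structure for which the projection $\Pos_{/K}\to\Pos$ and the last vertex functor
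$$\Pos_{/K}\to K,\qquad(\sigma:P\to K)\mapsto\sigma(\top),$$
are symmetric monoidal transformations.
\end{lm}
\begin{proof}
Let $\mathcal X\subset\Fun([1],\Cat)$ be the full subcategory of functors $P\to K$ with $P\in\Pos$. It is closed under finite products. The target functor $\mathcal X\to\Cat$ preserves them, and is a coCartesian fibration with fibers $\Pos_{/K}$. Its coCartesian edges are those which are invertible on sources, so they are closed under products. The same properties hold for $\Pos\times\Cat\to\Cat$ and for the universal coCartesian fibration $\Cat_{*\sslash}\to\Cat$, whose objects are pairs $(K,x\in K)$.

Over $\Pos$, the fibers of the universal fibration have terminal objects. So the projection has a fully faithful right adjoint there, namely $P\mapsto(P,\top)$. CoCartesian transport of $(P,\top)$ along $\sigma$ defines a functor
$$\mathcal X\to\Cat_{*\sslash},\qquad\sigma\mapsto(K,\sigma(\top)),$$
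over $\Cat$. This functor and the evident $\mathcal X\to\Pos\times\Cat$ preserve coCartesian edges and finite products. They are therefore symmetric monoidal for the cartesian structures, and we straighten them.
\end{proof}

\begin{cons}
The functor $\A\to\Pos$ given by $[0]\rightrightarrows[1]\to[0]$ extends to a braided functor $w\mapsto P_w$ on $\D$. For a small category $K$, put
$$E(K)=\D\times_{\Pos}\Pos_{/K\op}.$$
Let $b$ be the projection to $\D$, and $a$ the opposite of the last vertex functor. By Lemma~\ref{lm:last}, if $K$ is braided then so are $E(K)$, $a$ and $b$, naturally in $K$.
\pend\end{cons}

\begin{proof}[Proof of Proposition~\ref{prop:cubes}]
The functor $b$ is the right fibration classified by $w\mapsto\Map(P_w,K\op)$. In particular it is conservative and induces equivalences on slices. If $K$ is ordinary, then $\Map(P_w,K\op)$ is a covering of a finite power of $K^\simeq$. So if $K^\simeq$ is also tame, then $E(K)^\simeq$ is tame by Proposition~\ref{prop:tame}, and $E(K)$ is a cell category.

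It remains to prove that $a$ is cofinal. For $x\in K$, the square
\[\begin{tikzcd}
E(K_{x/})\ar[r]\ar[d]&(K\op)_{/x}\ar[d]\\
E(K)\ar[r]&K\op
\end{tikzcd}\]
is cartesian. Indeed, the vertical functors are right fibrations, and lifting $\sigma:P_w\to K\op$ along a right fibration is the same as lifting $\sigma(\top)$. By Quillen's Theorem A, it suffices to show that $E(K')$ is weakly contractible whenever $K'$ has an initial object.

In that case there is a functor $h:[1]\times(K')\op\to(K')\op$ from the identity to a constant functor. Since $P_{a_1\otimes w}\simeq[1]\times P_w$ naturally in $w$, we get an endofunctor
$$H(w,\sigma)=\big(a_1\otimes w,\ h\circ([1]\times\sigma)\big)$$
of $E(K')$. The two morphisms $a_0\to a_1$ give natural transformations $\mathrm{id}\to H\leftarrow c$, where $c$ is induced by the constant functor. So $c$ is homotopic to the identity. It also factors through $E([0])=\D$, which is weakly contractible by Lemma~\ref{lm:D}.
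\end{proof}

\section{Braided homotopy colimits}\label{sec:hocolim}

Let $\mathbf{Diag}$ be the category of diagrams $C:J\to\Alg(\Cat_k)$, where $J$ is a small ordinary category without nontrivial automorphisms. Its morphisms are functors over $\Alg(\Cat_k)$. We prove:

\begin{thm}\label{thm:hocolim}
There is a functor $\hocolim:\mathbf{Diag}\to\Alg(\Cat_k)$, a natural map $\hocolim C\to\colim C$, and a natural equivalence
$$\colim LC\simeq L(\hocolim C)$$
in $\Alg(\MotA)$, whose composite with $L(\hocolim C)\to L(\colim C)$ is the canonical comparison map.
\end{thm}

The homotopy colimit will be a coend over a cell category, so we study those first. For $F:E\op\to\Cat_k$ and $W:E\to\Cat_k$, write $F\otimes_EW$ for the coend of $F\otimes_kW$. It is the colimit over the twisted arrow category $\Tw(E)\to E\op\times E$. Both projections from $\Tw(E)$ are cofinal.

If $E$ is a cell category, let $\partial W(e)$ be the colimit of $W$ over the non-invertible morphisms with target $e$. We call $W$ \emph{cofibrant} if every latching map $\partial W(e)\to W(e)$ is fully faithful.

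\begin{lm}\label{lm:cell}
Let $E$ be a cell category, $W$ cofibrant and $F$ arbitrary. Then the comparison map $LF\otimes_ELW\to L(F\otimes_EW)$ is an equivalence.
\end{lm}
\begin{proof}
Call a functor $W':E\to\Cat_k$ \emph{good} if the comparison map for $F$ and $W'$ is an equivalence. Let $u:E_n\to E$ be the inclusion of the objects of degree $n$, which form a tame anima. For $Z:E_n\to\Cat_k$, each value of the left Kan extension $u_!Z$ is a finite sum of values of $Z$, so $Lu_!Z\simeq u_!LZ$. Moreover $F\otimes_Eu_!Z\simeq\colim_{E_n}F\otimes_kZ$, and $L$ preserves this colimit. Hence $u_!Z$ is good.

Let $\sk_nW$ be the left Kan extension of the restriction of $W$ to the full subcategory $E_{\le n}$. Then $\sk_{-1}W=0$, and $u^*\sk_{n-1}W$ is the functor $\partial W$ on $E_n$. The square
\[\begin{tikzcd}
u_!\partial W\ar[r]\ar[d]&u_!u^*W\ar[d]\\
\sk_{n-1}W\ar[r]&\sk_nW
\end{tikzcd}\]
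is a pushout. Indeed, all four terms are left Kan extended from $E_{\le n}$. In degrees less than $n$ the horizontal maps are equivalences, and in degree $n$ the vertical ones are.

By Lemma~\ref{lm:ff}, the top map is objectwise fully faithful, and it remains fully faithful after applying $F\otimes_E-$. So $L$ preserves this pushout both before and after applying $F\otimes_E-$. By induction every $\sk_nW$ is good. Since $L$ preserves filtered colimits, $W=\colim_n\sk_nW$ is good.
\end{proof}

\begin{lm}\label{lm:cofib}
In the notation of Lemma~\ref{lm:D}, a braided functor $W:\D'\to\Cat_k$ is cofibrant as soon as the latching maps of its restriction to $\A'$ are fully faithful.
\end{lm}
\begin{proof}
Write $w=\bigotimes_sx_s$. The non-invertible morphisms to $w$ form the sieve in $\prod_s\A'_{/x_s}$ on which at least one coordinate is not an identity. The inclusion of this sieve is the pushout product of the corresponding inclusions in the factors. As $\otimes_k$ preserves colimits in each variable, the latching map at $w$ is the pushout product of those at the $x_s$. Now apply Lemma~\ref{lm:ff}.
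\end{proof}

\begin{cons}\label{cons:W}
By Recollection~\ref{rec:mot}(5), factor the fold map as $\one\oplus\one\to I\to\one$, a fully faithful functor followed by a motivic equivalence. Let $Q\to\one$ be the coequalizer of the two maps $\one\rightrightarrows I$, and factor it in the same way as $Q\to Y\to\one$. The diagram $\one\rightrightarrows I\to Y$ is a pointed functor $\A\to(\Cat_k)_{/\one}$, with latching maps $\one\oplus\one\to I$ and $Q\to Y$.

It extends to a braided functor on $\D$. We thus have a cofibrant braided functor $W:\D\to\Cat_k$ and a braided transformation $W\to\one$ to the constant functor. This transformation is objectwise a motivic equivalence.
\pend\end{cons}

\begin{recoll}\label{rec:colim}
Let $\mathcal V$ be presentably symmetric monoidal, $K$ a small braided category and $F:K\to\mathcal V$ a braided functor. The colimit of $F$ carries an $\E_2$-algebra structure with the following universal property. Algebra maps $\colim_KF\to A$ are braided transformations from $F$ to the constant lax braided functor $A$, or equivalently braided lifts of $F$ to $\mathcal V_{/A}$ \cite[Section 2]{ACB}. In particular, this algebra is functorial in $K$ and in braided transformations of $F$. For a symmetric monoidal functor $L$, the comparison $\colim_KLF\to L(\colim_KF)$ is a natural map of algebras.
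\pend\end{recoll}

The last ingredient turns a diagram of algebras into a single braided functor.

\begin{lm}\label{lm:env}
The functor $\Alg(-):\Alg(\Cat)\to\Cat$ has a left adjoint $\Env$.
\begin{enumerate}
\item If $J$ is ordinary without nontrivial automorphisms, then $\Env(J)$ is ordinary with tame core.
\item Let $\mathcal V$ be presentably symmetric monoidal, and let $F:\Env(J)\to\mathcal V$ correspond to $C:J\to\Alg(\mathcal V)$. Then $\colim F\simeq\colim C$ in $\Alg(\mathcal V)$, naturally and compatibly with comparison maps.
\end{enumerate}
\end{lm}
\begin{proof}
By \cite[Theorem 2.4.3.18 and Proposition 2.2.4.9]{HA}, we can take for $\Env(J)$ the $\E_2$-monoidal envelope of the operad $J^{\amalg}\times_{\mathrm{Fin}_*}\E_2^\otimes$. Its objects are triples $(S,c\in\E_2(S),j\in J^S)$. In case (1), its core is thus a covering of $\coprod_nBB_n$.

The anima of morphisms $(T,c',j')\to(S,c,j)$ is a disjoint union, indexed by maps $\varphi:T\to S$ and morphisms $j'_t\to j_{\varphi(t)}$. The summands are the fibers over $c'$ of the maps
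$$c\circ-:\prod_{s\in S}\E_2(\varphi^{-1}(s))\to\E_2(T).$$
Source and target are aspherical. The map has a retraction, given by forgetting points, so it is injective on fundamental groups. Its fibers are therefore discrete, which proves (1).

For (2), algebra maps $\colim F\to A$ are braided lifts of $F$ to $\mathcal V_{/A}$. By adjunction these are lifts of $C$ to $\Alg(\mathcal V_{/A})\simeq\Alg(\mathcal V)_{/A}$, that is, maps $\colim C\to A$. These identifications are natural in all the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hocolim}]
Given $C$, let $F:K=\Env(J)\to\Cat_k$ be the corresponding braided functor, and let $E=E(K)$. Since $\Tw$ preserves products, $\Tw(E)$ is braided. Since $\Cat_k$ is symmetric monoidal, its tensor product is a symmetric monoidal functor. We obtain a braided functor
$$\Tw(E)\to E\op\times E\xrightarrow{a\times b}K\times\D\xrightarrow{F\times W}\Cat_k\times\Cat_k\xrightarrow{\otimes_k}\Cat_k,$$
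with $W$ as in Construction~\ref{cons:W}. Define $\hocolim C$ to be its colimit $Fa\otimes_EWb$, which is an algebra by Recollection~\ref{rec:colim}.

The transformation $W\to\one$ and the functor $\Tw(E)\to E\op\to K$ give a natural map $\hocolim C\to\colim_KF$, and a natural square of algebras
\[\begin{tikzcd}
LFa\otimes_ELWb\ar[r]\ar[d]&L(\hocolim C)\ar[d]\\
\colim_KLF\ar[r]&L(\colim_KF).
\end{tikzcd}\]
The left map is an equivalence, because $LW\simeq\one$ and $\Tw(E)\to E\op\to K$ is cofinal. By Lemma~\ref{lm:env}(1) and Proposition~\ref{prop:cubes}, $E$ is a cell category. The functor $Wb$ is cofibrant, since $b$ induces equivalences on slices. So the top map is an equivalence by Lemma~\ref{lm:cell}. Lemma~\ref{lm:env}(2) identifies the bottom map with $\colim LC\to L(\colim C)$.
\end{proof}

\section{Realizing braided motives}\label{sec:real}

We now resolve an algebra by free algebras, lift those, and take the homotopy colimit.

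Proposition~\ref{prop:dense} provides a small symmetric monoidal full subcategory $\mathcal C\subset\Cat_k$ and adjunctions
$$\rho:\cP\rightleftarrows\Cat_k:y,\qquad\lambda:\cP\rightleftarrows\MotA:\nu,$$
where $\cP=\Psh(\mathcal C)$ carries the Day convolution. The functors $\rho$, $\lambda$ and $y$ are symmetric monoidal, $y$ and $\nu$ are fully faithful, and $\lambda y\simeq L$. The adjunctions lift to $\E_2$-algebras, where the right adjoints remain fully faithful, and we keep the same notation there. The unit of the first adjunction induces a symmetric monoidal transformation
$$\alpha:\lambda\to\lambda y\rho\simeq L\rho,$$
which is an equivalence on the image of $y$.

Let $\cG\subset\Alg(\cP)$ be the full subcategory of free algebras on finite coproducts of representable presheaves.

\begin{lm}\label{lm:free}
The transformation $\alpha$ is an equivalence on $\cG$. The colimit-preserving extension $\mu:\Psh(\cG)\to\Alg(\cP)$ of the inclusion has a fully faithful right adjoint $n$.
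\end{lm}
\begin{proof}
The presheaves on which $\alpha$ is an equivalence include the representables. They are closed under coproducts and colimits over tame anima, since $\lambda$, $\rho$ and $L$ preserve those. The free algebra on $X$ has underlying object $\coprod_m(X^{\otimes m})_{hB_m}$, and if $X$ is a finite coproduct of representables then so is $X^{\otimes m}$. So the first claim follows from Proposition~\ref{prop:tame}.

The forgetful functor $\Alg(\cP)\to\cP$ is conservative and preserves sifted colimits. Hence $\Alg(\cP)$ is the category of product-preserving presheaves on $\cG$ \cite[Corollary 4.7.3.18]{HA}, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\gamma:\Alg(\Cat_k)\to\mathcal H$ be the localization at the morphisms inverted by $L$, and write $L=\bar L\gamma$. We construct an inverse to $\bar L$.

Represent $\cG$ by a quasicategory, and let $\mathcal R$ be the ordinary category of simplicial sets over it. Let $q:\mathcal R\to\Psh(\cG)$ send $X$ to the colimit of $X\to\cG\to\Psh(\cG)$. This is the localization associated with the contravariant model structure. In particular, every morphism of $\Psh(\cG)$ is equivalent to the image of a morphism of $\mathcal R$.

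For $X\in\mathcal R$, let $G_X$ be the composite $\Delta_{/X}\to X\to\cG$. The first map is the last vertex map of the category of simplices, which is cofinal \cite[Proposition 4.2.3.14]{HTT}. So $\colim G_X\simeq\mu q(X)$ naturally in $X$. Define
$$\Phi:\mathcal R\to\Alg(\Cat_k),\qquad\Phi(X)=\hocolim\rho G_X.$$
Theorem~\ref{thm:hocolim} and Lemma~\ref{lm:free} give a natural map $\epsilon:\Phi\to\rho\mu q$ and natural equivalences
\begin{equation}\label{eq:Phi}
L\Phi(X)\simeq\colim L\rho G_X\simeq\colim\lambda G_X\simeq\lambda\mu q(X).
\end{equation}
By naturality of $\alpha$, they identify $L\epsilon$ with $\alpha_{\mu q(X)}$.

By \eqref{eq:Phi}, the functor $\gamma\Phi$ inverts every morphism inverted by $\lambda\mu q$. Thus $\gamma\Phi\simeq\bar\Phi q$ for a functor $\bar\Phi:\Psh(\cG)\to\mathcal H$. Since morphisms lift along $q$, the functor $\bar\Phi$ inverts every morphism inverted by $\lambda\mu$. Since restriction along $q$ is fully faithful, \eqref{eq:Phi} and $\epsilon$ descend to an equivalence $\bar L\bar\Phi\simeq\lambda\mu$ and a transformation $\bar\epsilon:\bar\Phi\to\gamma\rho\mu$.

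Put $\Psi=\bar\Phi n\nu$. Then $\bar L\Psi\simeq\lambda\mu n\nu\simeq\mathrm{id}$. In the other direction, for $A\in\Alg(\Cat_k)$ we have natural maps
$$\Psi L(A)\simeq\bar\Phi n\nu\lambda y(A)\longleftarrow\bar\Phi ny(A)\xrightarrow{\ \bar\epsilon\ }\gamma\rho\mu ny(A)\simeq\gamma(A).$$
The left one is an equivalence because $\lambda$ inverts the unit $y(A)\to\nu\lambda y(A)$. For the right one, choose $X$ with $q(X)\simeq ny(A)$. The map is then $\gamma(\epsilon_X)$, and $L\epsilon_X\simeq\alpha_{y(A)}$ is an equivalence. Hence $\Psi\bar L\gamma\simeq\gamma$, and so $\Psi\bar L\simeq\mathrm{id}$.
\end{proof}

\begin{rmk}\label{rmk:maps}
Given a morphism $f$ in $\Alg(\MotA)$, lift $n\nu(f)$ to $\mathcal R$ and apply $\Phi$. By \eqref{eq:Phi}, this is a braided functor whose image under $L$ is equivalent to $f$.
\pend\end{rmk}

To pass from $L$ to $U$, one further category suffices.

\begin{prop}\label{prop:H}
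There is a braided $k$-linear category $H$ with $U(H)\simeq\I$ as $\E_2$-algebras.
\end{prop}
\begin{proof}
Let $e_0,e_1:k[t]\to k$ be the evaluations and $\eta:k\to k[t]$ the unit. Factor $e_1$ as a fully faithful functor $k[t]\to k'$ followed by a motivic equivalence. Let $z:\one\to Z$ be the pushout of $k[t]\to k'$ along $e_0$. By Lemma~\ref{lm:ff}, $z$ is fully faithful. It is inverted by $L$, because $e_1$ is.

In $\Mot_k$, the pushout square shows that $z\circ e_0\simeq v\circ e_1$ for some $v:\one\to U(Z)$. Precomposing with $\eta$ gives $v\simeq z$. Hence
\begin{equation}\label{eq:ev}
z\circ e_0\simeq z\circ e_1:U(k[t])\to U(Z).
\end{equation}

View $z$ as a pointed functor $[1]\to\Cat_k$. Extend it to a braided functor $W'$ on the free braided category $\D'$ on $[1]$, and set $H=\colim_{\D'}W'$. This is a braided $k$-linear category whose unit factors through $z$. By Lemmas~\ref{lm:cofib} and~\ref{lm:cell}, the latter applied with $F$ constant at $\one$, we have $L(H)\simeq\colim LW'$. All transition maps of $LW'$ are equivalences and $\D'$ is weakly contractible. So the unit $\I\to L(H)$ is an equivalence.

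It remains to see that $M=U(H)$ is $\mathbb A^1$-invariant, for then $M\simeq\I\otimes M=L(H)$ as algebras. Put $N=U(k[t])$. By \eqref{eq:ev}, the maps $e_0$ and $e_1$ agree after composing with the unit of $M$. Using the multiplication of $M$, we find that $M\otimes e_0\simeq M\otimes e_1$ as maps $M\otimes N\to M$. The ring map $t\mapsto t\otimes t$ gives $\delta:N\to N\otimes N$ with $(e_1\otimes N)\delta\simeq\mathrm{id}$ and $(e_0\otimes N)\delta\simeq\eta e_0$. Hence $M\otimes\eta e_0$ is homotopic to the identity. As $e_0\eta=\mathrm{id}$, the map $M\otimes\eta$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
An $\E_2$-algebra in $\Mot_k$ with $\mathbb A^1$-invariant underlying motive is an object of $\Alg(\MotA)$, since $\I$ is idempotent. Proposition~\ref{prop:H} gives a natural equivalence of algebras $U(C\otimes_kH)\simeq L(C)$ for $C\in\Alg(\Cat_k)$. Now apply Theorem~\ref{thmA} and Remark~\ref{rmk:maps}.
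\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The unit $\I$ of $\MotA$ is compact, with endomorphism ring $KH(k)$. So the symmetric monoidal functor $\I\otimes_{KH(k)}-$ from $KH(k)$-modules to $\MotA$ is fully faithful, with right adjoint $\map(\one,-)$. Given an $\E_2$-algebra $R$ over $KH(k)$, Theorem~\ref{thmB} provides $C$ with $U(C)\simeq\I\otimes_{KH(k)}R$. Then $K(C)\simeq\map(\one,U(C))\simeq R$. If $k$ is regular noetherian, $K(k)\to KH(k)$ is an equivalence \cite{Wei}.
\end{proof}

\section{Obstructions}\label{sec:obs}

All three parts of Theorem~\ref{thmD} come from one relation, a variant of the addition formula for the second exterior power.

Let $C$ be a braided $k$-linear category with braiding $\beta$, and let $\End(C)=\Fun(B\mathbb N,C)$ be the category of objects with an endomorphism. Define functors with values in $\End(C)$ by
$$P(x)=(x\otimes x,\ \beta_{x,x}),\qquad
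B(x,y)=\left((x\otimes y)\oplus(y\otimes x),\ \begin{pmatrix}0&\beta_{y,x}\\ \beta_{x,y}&0\end{pmatrix}\right).$$
The functor $B$ is exact in each variable, and $B(x,y)\simeq B(y,x)$. Since $\beta_{\one,\one}\simeq\mathrm{id}$, the object $B(\one,\one)$ is $\one\oplus\one$ with the swap.

\begin{lm}\label{lm:quad}
Let $\mathcal T\subset\End(C)$ be a full stable subcategory containing all objects $(x,\mathrm{id})$, $P(x)$ and $B(x,y)$. If $2=0$ in $K_0(C)$, then $[B(\one,\one)]=0$ in $K_0(\mathcal T)$.
\end{lm}
\begin{proof}
The fold map is a natural transformation $B(x,x)\to P(x)$. So a morphism $x\to y$ gives a square, natural in the morphism,
\[\begin{tikzcd}
B(x,x)\ar[r]\ar[d]&B(x,y)\ar[d]\\
P(x)\ar[r]&P(y).
\end{tikzcd}\]
Let $z$ be the cofiber of $x\to y$. The map of arrows $(x\to y)\to(0\to z)$ induces a map from the total cofiber of the square to $P(z)$. It is an equivalence: the underlying object of the total cofiber is the cofiber of $(x\otimes y)\sqcup_{x\otimes x}(y\otimes x)\to y\otimes y$, which is $z\otimes z$. Therefore
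$$[P(y)]=[P(x)]+[P(z)]+[B(x,z)]\quad\text{in }K_0(\mathcal T).$$

Let $b$ be the symmetric bilinear form induced by $B$. Make $K_0(C)\times K_0(\mathcal T)$ an abelian group by
$$(u,v)+(u',v')=(u+u',\ v+v'+b(u,u')).$$
We have just shown that $x\mapsto([x],[P(x)])$ is additive on cofiber sequences, so it defines a homomorphism from $K_0(C)$. Applying it to $2[\one]=0$ gives $2[P(\one)]+[B(\one,\one)]=0$. Finally, $2[P(\one)]$ is the image of $2[\one]$ under the exact functor $x\mapsto(x,\mathrm{id})$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(1) Let $\mathcal T$ be the stable subcategory of pairs $(x,f)$ such that $1-f^2$ is nilpotent in $\pi_0\End(x)$. Since $\E_3(2)$ is simply connected, the double braiding is homotopic to the identity. So Lemma~\ref{lm:quad} applies to $\mathcal T$.

The polynomials $1-f$ and $1+f$ are comaximal over $\Z[1/2]$. For $(x,f)\in\mathcal T$, the object $x$ therefore splits into a summand on which $1-f$ is nilpotent and one on which it is invertible. The mapping telescope of $1-f$, formed in $\Ind(C)$, is the second summand. It thus defines an exact functor $\mathcal T\to C$. This functor sends $B(\one,\one)$ to $\one$, so $[\one]=0$ in the ring $K_0(C)$.

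(2) Let $k=\Z[\varepsilon]/\varepsilon^3$, and let $C$ be braided with $2=0$ in $K_0(C)$. An object of $\End(C)$ is a $k$-linear functor $\Perf(k[t])\to C$. By additivity, we get a homomorphism
$$K_0(\End(C))\to K_1(C)$$
which sends a functor to its value on the unit $1-\varepsilon t\in K_1(k[t])$. It sends $B(\one,\one)$ to the image of
$$\left[\begin{pmatrix}1&-\varepsilon\\-\varepsilon&1\end{pmatrix}\right]=[1-\varepsilon^2]\in K_1(k).$$
By Lemma~\ref{lm:quad}, the class $[1-\varepsilon^2]$ vanishes in $K_1(C)$.

It does not vanish in $\pi_1(K(k)\otimes\F_2)$. Indeed, $K(k)\simeq K(\Z)\oplus K(k,(\varepsilon))$, and the second summand has no homotopy in degrees $\le0$ and has $\pi_1=1+\varepsilon k$. Its contribution to $\pi_1(K(k)\otimes\F_2)$ is thus the group $1+\varepsilon k$ modulo squares. Now
$$(1+u\varepsilon+v\varepsilon^2)^2=1+2u\varepsilon+(u^2+2v)\varepsilon^2$$
is different from $1-\varepsilon^2$ for all integers $u,v$. As $2=0$ in $\pi_0(K(k)\otimes\F_2)$, this algebra is not $K(C)$ for any braided $C$.

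(3) Suppose that $U(C)\simeq\one\otimes\F_2$ as algebras, and let $k'=\Z[\varepsilon]/\varepsilon^3$. Then $C\otimes_kk'$ is a braided $k'$-linear category, and
$$K(C\otimes_kk')\simeq\map(\one,U(C)\otimes U(k'))\simeq K(k')\otimes\F_2$$
as rings under $K(k')$. This contradicts the argument given for (2).
\end{proof}

\appendix

\section{Fully faithful functors and density}\label{sec:app}

Both results of this appendix are small complements to \cite{RSW2}.

\begin{lm}\label{lm:ff}
Fully faithful functors in $\Cat_k$ are stable under cobase change, under colimits indexed by anima, and under pushout products. In particular they are stable under tensoring with any object. The functors $U$ and $L$ preserve pushouts along fully faithful functors.
\end{lm}
\begin{proof}
Stability under cobase change is Recollection~\ref{rec:mot}(5). In a pushout along a fully faithful functor, the two parallel fully faithful functors have the same cofiber. This gives the last claim.

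After applying $\Ind$, a colimit in $\Cat_k$ becomes the limit along the right adjoints. Over an anima all transition functors are equivalences, so the functor induced by a map of diagrams is the limit of its components. A limit of fully faithful functors is fully faithful.

Now let $i:A\to B$ and $j:A'\to B'$ be fully faithful. On Ind-categories they have $k$-linear colimit-preserving right adjoints. So $e=ii^R\otimes\mathrm{id}$ and $e'=\mathrm{id}\otimes jj^R$ are commuting colimit-preserving colocalizations of $\Ind(B\otimes_kB')$. Their images are $\Ind(A\otimes_kB')$ and $\Ind(B\otimes_kA')$, and the image of $ee'$ is $\Ind(A\otimes_kA')$.

The Ind-completion of the source of the pushout product consists of triples $(x,x',z)$, with $x$ in the image of $e$, with $x'$ in the image of $e'$, and with $e'x\simeq z\simeq ex'$. The pushout product sends such a triple to $x\sqcup_zx'$. Its right adjoint is $w\mapsto(ew,e'w,ee'w)$. We have $e(x\sqcup_zx')\simeq x\sqcup_zz\simeq x$, and likewise for $e'$. So the unit is an equivalence.
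\end{proof}

Choose a regular cardinal $\kappa$ such that $\Cat_k$ is $\kappa$-compactly generated, and its subcategory $\mathcal C$ of $\kappa$-compact objects contains $\one$ and is closed under $\otimes_k$. Let $\cP=\Psh(\mathcal C)$. The inclusion of $\mathcal C$ and the restriction of $L$ extend to colimit-preserving symmetric monoidal functors $\rho:\cP\to\Cat_k$ and $\lambda:\cP\to\MotA$ \cite[Section 4.8.1]{HA}. Let $y$ and $\nu$ be their right adjoints.

\begin{prop}\label{prop:dense}
The functors $y$ and $\nu$ are fully faithful. The functor $y$ is symmetric monoidal, and $\lambda y\simeq L$ as symmetric monoidal functors.
\end{prop}
\begin{proof}
The functor $y$ is the inclusion $\Ind_\kappa(\mathcal C)\subset\cP$. It preserves $\kappa$-filtered colimits, and its lax monoidal structure is strong on $\mathcal C$, hence everywhere. Let $\lambda_0:\cP\to\Mot_k$ be the extension of $U$, so that $\lambda=\I\otimes\lambda_0$. The symmetric monoidal functors $\lambda_0y$ and $U$ preserve $\kappa$-filtered colimits and agree on $\mathcal C$, so they agree. It remains to show that $\lambda_0$ is a Bousfield localization, since then so is $\lambda$.

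Let $\mathcal N$ be the Bousfield localization of $\cP$ at the morphisms inverted by $\lambda_0$ \cite[Proposition 5.5.4.16]{HTT}. It is presentably symmetric monoidal, and the induced functor $\bar\lambda:\mathcal N\to\Mot_k$ is conservative and preserves colimits. Let $N:\Cat_k\to\mathcal N$ be the symmetric monoidal functor induced by $y$, so that $\bar\lambda N\simeq U$. Because $\bar\lambda$ reflects colimits, $N$ preserves filtered colimits and the initial object, and sends Karoubi sequences to pushout squares. It also inverts motivic equivalences. As $y(0)$ is terminal, $N(0)$ is a zero object.

We claim that $\mathcal N$ is stable. Let $\mathrm{Calk}$ be the Karoubi quotient of $\Sp^\omega\subset\Sp^{\aleph_1}$. The Eilenberg swindle shows that $U(k\otimes\Sp^{\aleph_1})=0$. Hence $N(k\otimes\Sp^{\aleph_1})=0$ and $N(k\otimes\mathrm{Calk})\simeq\Sigma\one$. By Recollection~\ref{rec:mot}(4), there is $\Gamma\in\Catp$ with motive $\Sigma^{-1}\one$, and the functor $N(k\otimes-)$ on $\Catp$ factors through $\Mot_{\Sph}$. Thus
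$$\Sigma\one\otimes N(k\otimes\Gamma)\simeq N(k\otimes\mathrm{Calk}\otimes\Gamma)\simeq\one.$$
So suspension is invertible on $\mathcal N$, as claimed.

By the universal property of $U$, we can now write $N\simeq\bar NU$ with $\bar N$ colimit-preserving, and $\bar\lambda\bar N\simeq\mathrm{id}$. The colimit-preserving functor $\bar N\bar\lambda$ agrees with the identity after restriction to $\mathcal C$. It is therefore the identity of $\mathcal N$, and $\bar\lambda$ is an equivalence.
\end{proof}

\end{document}
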